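\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\Al{{\mathfrak A}}
\def\hh{{\mathfrak h}}
\def\Om{\Omega}
\def\<{\langle}
\def\>{\rangle}
\def\Pol{\mathrm{Pol}}
\def\out{\mathrm{out}}
\def\inn{\mathrm{in}}
\def\sS{{\mathsf S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Massless Wigner particles which do not scatter are free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inverse scattering problem for massless bosons in four-dimensional Haag-Kastler nets. If some species, of any helicities, have trivial two-particle scattering among themselves, then under an infrared regularity condition their free net splits off the dual net as a tensor factor. We assume neither scale invariance nor Wightman fields. The condition holds for every asymptotically complete net, which is therefore free if its S-matrix is trivial. For an arbitrary S-matrix, two asymptotically complete nets sharing it have the same dual net as soon as their mixed spacelike commutators create no state of zero mass.
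\end{abstract}

\section{Introduction}
A quantum field theory may be called free because its particles do not scatter, or because its observables are built from free fields. The second property implies the first. The converse is the simplest case of the inverse scattering problem, which asks how far the S-matrix determines the local observables. Tanimoto \cite{Tanimoto} proved that the massless particles of a four-dimensional conformal net come from a free subnet, which splits off when they are scalar. He closed with the question whether the S-matrix is a complete invariant of an asymptotically complete net. We address this question with no symmetry beyond the Poincar\'e group.

We consider nets with the Bisognano-Wichmann property and finitely many species of massless bosons. Our main result, Theorem \ref{th:main}, concerns any family of these species which is closed under passing to antiparticles. If the two-particle scattering within the family is trivial, then the dual net is the tensor product of the free net of the family and another net. The rest of the theory may interact and need not have a particle interpretation. We need one infrared condition, (R) below, which is automatic when all states of small mass are scattering states. In particular, the dual net of an asymptotically complete net with trivial S-matrix is the free net. For interacting theories, Theorem \ref{th:general} reduces the inverse problem to a condition on one-particle matrix elements. We do not prove that this last condition always holds.

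The closest earlier results are due to Buchholz and Fredenhagen \cite{BFnote} and Baumann \cite{Baumann}. They show that a scalar Wightman field with trivial S-matrix, acting on the Fock space of a massless scalar particle, is local relative to the free field. Baumann's proof rests on the rationality of the Wightman functions, which has no counterpart for bounded observables. Mund's algebraic Jost-Schroer theorem \cite{Mund} concerns massive particles and starts from temperate polarization-free generators. Triviality of the S-matrix follows from dilation invariance \cite{BFdil}, and the step from trivial scattering to free fields is the heuristic part of the dilaton argument for conformal invariance \cite{DKSS}. The recent proof of local conformal invariance \cite{OpenAI} relies on the stress-energy tensor instead. Our theorem does not contain that of \cite{Tanimoto}, which needs no infrared condition.

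The difficulty is the following. By the Huygens principle \cite{Buchholz77}, a non-scattering asymptotic field commutes with observables at timelike distances, but this does not imply spacelike commutativity. The gap is measured by the moment conditions for the Radon transform \cite{Helgason}. We express their failure through a tower of symmetric operators, the soft charges, and show that these vanish. On massless particles they satisfy an exact soft theorem, and they vanish there because two soft limits of opposite helicity must commute. On the remaining states they would shift the energy by arbitrary amounts of both signs. Soft charges and soft theorems are familiar from perturbative amplitudes \cite{Strominger}, as are the failure of opposite soft limits to commute \cite{Lipstein} and the constraints on cubic couplings from four-particle scattering \cite{BC}. We borrow these ideas, but use no perturbative result.

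Section \ref{prelim} fixes the setting. In Section \ref{absence} we show that the incoming and outgoing fields of the family coincide on the whole Hilbert space. Section \ref{soft} treats the soft charges, and Section \ref{free} gives the main theorem. Section \ref{interacting} deals with nontrivial S-matrices, and Section \ref{open} lists what remains open.

\section{Preliminaries}\label{prelim}
\subsection{Haag-Kastler nets}
A {\bf net} $(\A,U,\Om)$ consists of von Neumann algebras $\A(O)$ on a separable Hilbert space $\H$, indexed by the double cones in $\RR^4$, a unitary representation $U$ of the Poincar\'e group and a vacuum $\Om$. We require isotony, locality, covariance, positivity of energy, uniqueness of the vacuum and the Reeh-Schlieder property for every double cone. For a wedge $W$, the algebra $\A(W)$ is generated by the $\A(O)$ with $\overline O\subset W$.

We always assume the {\bf Bisognano-Wichmann property}: the modular group of $\A(W)$ is the group of boosts preserving $W$. Then $\A(W)'=\A(W')$, and the modular conjugation implements the reflection in the edge of $W$ \cite{GL}. The {\bf dual net} is $\A^{\mathrm d}(O)=\bigcap_{W\supset O}\A(W)$. Scattering cannot distinguish $\A$ from $\A^{\mathrm d}$; an example is the net generated by the derivatives of the free scalar field.

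We write $U(a)=e^{iP\cdot a}$, $H=P_0$ and $\D=\bigcap_m D(H^m)$. The double cone with apices $\pm Re_0$ is $O_R$. Let $\Al$ be the $*$-algebra of local operators which are norm smooth under translations, and $\Al(X)$ the set of those localized in a double cone with closure in $X$. The spaces $\Al(V_\pm+a)\Om$ are dense in $\H$ and invariant under a half of the group $e^{itH}$, hence they are dense in $\D$ for all graph norms.

\subsection{The massless one-particle space}
Let $P_1$ be the spectral projection of $P$ for $\partial V_+\setminus\{0\}$. We assume that $\H_1=P_1\H$ is a finite direct sum of representations of finite helicity. By \cite{GL} the helicities are integers and occur in pairs $\pm h$. The real subspaces $P_1\overline{\A(W)_{\rm sa}\Om}$ are those of modular localization \cite{BGL}, hence those of free fields. We use the following realization.

A spinor $\lambda=\sqrt\omega\,\nu\in\CC^2$, with $\omega>0$ and $\nu\in S^3$, determines a null momentum $p=\omega n$, where $n=(1,\mathbf n)$ is its {\bf direction}. The species $\alpha=1,\dots,N$ have helicities $h_\alpha$, and there is an involution $\alpha\mapsto\bar\alpha$ with $h_{\bar\alpha}=-h_\alpha$. Let $\hh$ be the space of $L^2$-functions $f:S^3\to\CC^N$ with $f_\alpha(e^{i\theta}\nu)=e^{2ih_\alpha\theta}f_\alpha(\nu)$. Then $\H_1=L^2(\RR_+,\omega\,d\omega;\hh)$. Its elements are functions of $\lambda$, on which $\mathrm{SL}(2,\CC)$ acts through the argument. We put $\bar f_\alpha=\overline{f_{\bar\alpha}}$ and $f\cdot g=\sum_\alpha f_{\bar\alpha}g_\alpha$, and call $f$ real if $\bar f=f$.

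A {\bf profile} is an $\hh$-valued function $F$ of $u\in\RR$. It is a {\bf test profile} if it is real, smooth and compactly supported in $u$. We set $\xi_F(\sqrt\omega\,\nu)=\int e^{i\omega u}F(u,\nu)\,du$. Translations act by $F_a(u,\nu)=F(u-n\cdot a,\nu)$. For real profiles, $\mathrm{Im}\<\xi_F,\xi_G\>$ is a nonzero constant times $\int F\cdot\partial_uG\,du\,d\nu$. Let $K(V_\pm+a)$ be the closure of the set of $\xi_F$ with $F$ a test profile supported in $\pm(u-n\cdot a)>0$. These two standard subspaces are symplectic complements of each other, and their modular groups are dilations.

Let $\Pol_l\subset\hh$ consist of the functions whose $\alpha$-component is a homogeneous polynomial in $(\nu,\bar\nu)$ of bidegree $(l+h_\alpha,l-h_\alpha)$. This component is zero if $l<|h_\alpha|$. The spaces $\Pol_l$ increase, have dense union, and satisfy $n_\mu\Pol_l\subset\Pol_{l+1}$. The local subspace $K(O)$ of the free field strengths is the closed real span of the vectors with profiles
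\begin{equation}\label{eq:local}
 Y(\nu)\,\partial_u^l\int\delta(u-n\cdot a)\varphi(a)\,da,\qquad Y\in\Pol_l \text{ real},\quad \varphi\in C_c^\infty(O,\RR).
\end{equation}

\begin{lemma}\label{lm:one}
(1) If $x=x^*\in\A(O_R)$, then $P_1x\Om$ is real analytic on $\CC^2\setminus\{0\}$. It has a real profile $F$ supported in $|u|\le R$, and $\int u^lF\,du\in\Pol_l$ for all $l$.

(2) The closure of $P_1\Al(V_\pm)_{\rm sa}\Om$ is $K(V_\pm)$.
\end{lemma}
\begin{proof}
(1) Let $\hat F$ be the extension of $P_1x\Om$ to $\omega<0$ given by reality. The vector $P_1x\Om$ is symplectically orthogonal to $K(O)$ for $O\subset O_R'$. Thus, for $Y\in\Pol_l$, the solution $\int Y\cdot\partial_u^{l+1}F(n\cdot a,\nu)\,d\nu$ of the wave equation has Cauchy data supported in the ball of radius $R$. By the Paley-Wiener theorem, $\omega^lY\cdot\hat F$ is the value at $p=\omega n$ of an entire function of $p$, and it has exponential type at most $R$ in $\omega$. Take for $Y$ the monomials of lowest degree. Each homogeneous term of $\hat F_\alpha$ then becomes a polynomial after multiplication by $\lambda_1^{2|h_\alpha|}$ and also by $\lambda_2^{2|h_\alpha|}$, or by their conjugates. It is therefore a polynomial. This gives all the claims.

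(2) We use Borchers' theorem as in \cite{LMR}. The closure $K$ is cyclic and, by (1), contained in $K_0=K(V_\pm)$. Both spaces are Lorentz invariant and stable under translations in $\pm\overline V_+$. By Borchers' theorem for standard subspaces \cite{Longo}, $\Delta_K^{it}\Delta_{K_0}^{-it}$ commutes with $U$. It is thus a constant matrix, and commutes with dilations. Hence $\Delta_K$ differs from $\Delta_{K_0}$ by a commuting invertible matrix. The two Tomita operators then have the same domain, so $K=K_0$.
\end{proof}

By density and Lorentz covariance, the values $(P_1x\Om)(\lambda)$, $x\in\Al$, span $\CC^N$ at every $\lambda\ne0$.

\subsection{Massless scattering theory}
We use the following result of Buchholz \cite{Buchholz77}, in the form given in \cite[Section 2.2]{Tanimoto}. There is a covariant isometric embedding of the Fock space over $\H_1$ onto a subspace $\H^\out=P^\out\H$, which is the identity on $\CC\Om\oplus\H_1$. For $x=x^*\in\Al(V_-+a)$ with $\<\Om,x\Om\>=0$ there is a self-adjoint operator $\phi^\out(P_1x\Om)$. Its unitary group commutes with $\Al(V_++a)$ and acts on $\H^\out$ by the Weyl operators of $P_1x\Om$. The time-reversed statement gives $\H^\inn$ and $\phi^\inn$. The net is {\bf asymptotically complete} if $\H^\out=\H$.

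For $y\in\Al(V_++a)$ we have $e^{i\phi^\out(\xi)}y\Om=ye^{i\phi^\out(\xi)}\Om$. By Lemma \ref{lm:one}(2), this formula defines $e^{i\phi^\out(\xi)}$ for all $\xi\in K(V_-+a)$, strongly continuously in $\xi$, and the Weyl relations hold on $\H$. In particular $\phi^\out(F)=\phi^\out(\xi_F)$ and $\phi^\inn(F)$ are defined for all test profiles.

If $O$ has past apex $a$ and future apex $b$, we call $F$ {\bf earlier} than $O$ if it is supported in $u<n\cdot a$, and {\bf later} than $O$ if it is supported in $u>n\cdot b$. In the first case $\phi^\out(F)$ commutes with $\A(O)$. In the second case $\phi^\inn(F)$ does.

We need energy bounds of the kind known from \cite{AD}, for all test profiles.

\begin{lemma}\label{lm:energy}
Let $\phi$ be $\phi^\out$ or $\phi^\inn$. Then $\D$ is an invariant core for $\phi(F)$, and
\[
 \|\phi(F)\Psi\|\le C(\|F\|_2+\|\partial_uF\|_2)\,\|(1+H)\Psi\|,\qquad\Psi\in\D.
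\]
\end{lemma}
\begin{proof}
Consider $\phi^\out$. We may assume that all profiles are supported in $u<0$. Let $\Psi=y\Om$ with $y\in\Al(V_+)$. Since $e^{i\phi(G)}$ commutes with $y$ and $[H,y]$, the Fock space identity
\[
 e^{-i\phi(G)}He^{i\phi(G)}=H-\phi(\partial_uG)+\pi\|\partial_uG\|_2^2
\]
carries over from $\Om$ to $\Psi$. Positivity of $H$, applied to all real multiples of $G$, gives $|\<\Psi,\phi(F)\Psi\>|\le C\|F\|_2\<\Psi,(1+H)\Psi\>$ when $\int F\,du=0$. For general $F$, subtract $L^{-1}F(u/L)$, which tends to zero in $L^2$ and in $\H_1$ as $L\to\infty$.

As $[H,\phi(F)]=i\phi(\partial_uF)$, the commutator theorem \cite[Section X.5]{RS} turns these form bounds into the operator bound. The same commutator shows that $\D$ is invariant. Finally, $\D$ contains the dense set of analytic vectors $y\Om$, so it is a core.
\end{proof}

We extend $\phi(F)$ on $\D$ complex linearly, and by continuity to Schwartz profiles.

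Call $x=x^*\in\Al$ {\bf regular} if, for some $\delta>0$,
\[
 \|(1-P^\out)\,1_{[0,\epsilon]}(P^2)\,x\Om\|=O(\epsilon^{1+\delta})\qquad(\epsilon\to0).
\]
Our infrared condition is the following.
\begin{itemize}
\item[(R)] The vectors $P_1x\Om$ with $x$ regular span a dense subspace of $\H_1$.
\end{itemize}
It resembles Herbst's condition \cite{Herbst}, but it restricts only the part of $x\Om$ which is not a scattering state. Every $x=x^*\in\Al$ is regular if the net is asymptotically complete, or if this holds just below some positive mass.

\section{Absence of scattering}\label{absence}
Fix a set $I$ of species which is stable under $\alpha\mapsto\bar\alpha$. A superscript $I$ denotes the corresponding subspace. In Sections \ref{absence}--\ref{free} we assume:
\begin{itemize}
\item[(T)] The incoming and the outgoing two-particle states of $\xi$ and $\eta$ coincide for all $\xi,\eta\in\H_1^I$.
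\end{itemize}
Profiles take values in $\hh^I$ unless we say otherwise.

\begin{proposition}\label{pr:inout}
For every test profile, $\phi^\inn(F)=\phi^\out(F)$ on $\H$.
\end{proposition}
\begin{proof}
Put $j=\phi^\out-\phi^\inn$ on $\D$.

\emph{Step 1.} Let the directions of $F$ and $G$ lie in disjoint closed spherical caps. There is a spacelike $e$ with $n\cdot e>0$ on the first cap and $n\cdot e<0$ on the second. For large $L$, the profile $F$ is earlier and $G$ is later than $O=O_1+Le$. The commutator $[\phi^\out(F),\phi^\inn(G)]$ annihilates $\Om$ by (T) and commutes with $\Al(O)$, so it vanishes. Hence $[j(F),j(G)]=0$.

\emph{Step 2.} Fix $k\in C_c^\infty(\RR,\RR)$ and $\Psi\in\D$. Let $f_m$ be real unit vectors of $\hh^I$ whose sets of directions have diameters tending to zero. We claim that $j(kf_m)\Psi\to0$.

Choose $y\in\Al$ in the far future and $z\in\Al$ in the far past, with $y\Om$ and $z\Om$ within $\epsilon$ of $\Psi$ in the graph norm of $H$. By Lemma \ref{lm:energy},
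\[
 \|j(kf_m)\Psi\|\le C\epsilon+\|(y-z)\xi_{kf_m}\|.
\]
Put $X=(y-z)^*(y-z)$. If $k'$ and $k''$ are real and supported in the far past of $X$, then
\[
 \<\xi_{k'f_m},X\xi_{k''f_m}\>=\<\phi^\out(k''f_m)\phi^\out(k'f_m)\Om,X\Om\>
 \longrightarrow\<\xi_{k'f_1},\xi_{k''f_1}\>\<\Om,X\Om\>,
\]
because the two-particle part tends weakly to zero. Such functions are total in $L^2(\omega\,d\omega)$ and the forms are uniformly bounded, so the limit also holds for $k'=k''=k$. Since $\<\Om,X\Om\>\le4\epsilon^2$, the claim follows.

\emph{Step 3.} Cut $S^2$ into cells of diameter at most $\epsilon$, each of which is within $3\epsilon$ of a bounded number of others. Decompose a real $f$ accordingly as $\sum f_i$. By Step 1, only neighbouring cells contribute to $\<\Psi,[j(kf),j(k'f)]\Psi\>$. By Step 2 their total is $o(1)\sum\|f_i\|^2$. Therefore $[j(kf),j(k'f)]=0$, and this extends to complex Schwartz functions $k,k'$.

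\emph{Step 4.} Choose the Fourier support of $k$ so that $b=j(kf)$ lowers the energy by at least $\epsilon>0$. By Step 3, $\|b\Psi\|=\|b^*\Psi\|$. If $b$ vanishes on states of energy less than $m\epsilon$, then so does $b^*$, and $b^*b$ vanishes on states of energy less than $(m+1)\epsilon$. By induction $b=b^*=0$. Such $k$ and their conjugates span a dense subspace of the Sobolev space $H^1(\RR)$. Lemma \ref{lm:energy} gives $j=0$ on the common core $\D$.
\end{proof}

\section{Soft charges}\label{soft}
\subsection{Definition}
Write $\phi=\phi^\inn=\phi^\out$ for the species in $I$. If $y\in\Al(O)$ and $O$ has apices $a,b$, then $\phi(F)$ commutes with $y$ whenever $F$ vanishes for $n\cdot a\le u\le n\cdot b$. Let $F$ be any smooth profile, with no decay in $u$. Let $F_c$ be a compactly supported one which agrees with $F$ on this strip. Define
\[
 \delta_F(y)=[\phi(F_c),y],\qquad \beta_F(y)=e^{i\phi(F_c)}ye^{-i\phi(F_c)},
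\]
the latter for real $F$. Neither depends on the choice of $F_c$. The Weyl relations also give:
\begin{itemize}
\item[$(*)$] $\delta_F(y)$ and $\beta_F(y)$ commute with $\phi^\out(G)$ for $G$ earlier than $O$, and with $\phi^\inn(G)$ for $G$ later than $O$. Here $G$ may be of any species.
\end{itemize}

Let $\N$ be the space of real polynomial profiles
\[
 F=\sum_ku^kf_k,\qquad f_k\in\hh^I,\quad f_k\perp\Pol_{k-1}.
\]
It is translation invariant. By Lemma \ref{lm:one}(1), $\<\Om,\delta_F(y)\Om\>=0$ for $F\in\N$ and $y\in\Al$. Since $\delta_F$ is a derivation, the {\bf soft charge}
\[
 \Gamma(F)y\Om=\delta_F(y)\Om
\]
is a symmetric operator on $\Al\Om$. It satisfies
\begin{equation}\label{eq:cov}
 \Gamma(F)U(a)=U(a)\Gamma(F_{-a}),\qquad F_{-a}=F+a^\mu n_\mu\partial_uF+\cdots.
\end{equation}
Our aim is to show that all soft charges vanish.

\subsection{Positivity of energy}
\begin{proposition}\label{pr:pos}
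Suppose that $P^\out\Gamma(F)=0$ for all $F\in\N$ of degree at most $k$. Then $V(F)y\Om=\beta_F(y)\Om$ defines a unitary representation of the additive group of these profiles, which is trivial on $\H^\out$. Moreover, $V(F)=1$ if $\deg F<k$.
\end{proposition}
\begin{proof}
By $(*)$, $P^\out\delta_F(y)e^{i\phi^\out(G)}\Om=0$ for all $G$ earlier than $y$. These Weyl vectors are total in $\H^\out$, so $P^\out\delta_F(y)P^\out=0$ on $\D$. Integrating, we get $P^\out\beta_F(y)P^\out=P^\out yP^\out$.

Thus $\beta_F$ preserves the vacuum state. It follows that $V(F)$ is an isometry, that $V(F)y=\beta_F(y)V(F)$, and that $P^\out V(F)=P^\out$. The last relation forces $V(F)=1$ on $\H^\out$. For $G$ earlier than $y$ we then have
\[
 V(F)e^{i\phi(G)}y\Om=\beta_F(y)e^{i\phi(G)}\Om=e^{i\phi(G)}V(F)y\Om.
\]
So $V(F)$ commutes with all $e^{i\phi(G)}$. This gives $V(F)\beta_{F'}(y)\Om=\beta_{F+F'}(y)\Om$, hence $V$ is a unitary representation. It is continuous in the coefficients $f_k$, and $U(a)V(F)U(a)^*=V(F_a)$.

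Let $j<k$, and assume inductively that $V$ is trivial in degrees less than $j$. In degree $j$ it then commutes with translations. Take $F=u^{j+1}f\in\N$ and $a\in V_+$, and put $F'=(n\cdot a)\partial_uF$ and $V(tF')=e^{itQ}$. Then
\[
 V(sF)U(ta)V(sF)^*=e^{istQ}U(ta).
\]
Therefore $P\cdot a+sQ\ge0$ for every real $s$. As $P$ and $Q$ commute, $Q=0$.

It remains to see that the functions $(n\cdot a)f$ are total in $\hh^I\ominus\Pol_{j-1}$. A function $c\in\hh^I$ orthogonal to all of them has $n_\mu c\in\Pol_j$ for all $\mu$. Its homogeneous extension becomes a polynomial after multiplication by $|\lambda_1|^2$ and also by $|\lambda_2|^2$. Hence $c\in\Pol_{j-1}$.
\end{proof}

\subsection{A soft theorem}
For $y\in\Al$, let $g_j=g_j^y$ be $\sqrt{j!}$ times the outgoing $j$-particle component of $y\Om$. It is a symmetric function of $j$ spinors. We use the same normalization for the $j$-particle functions of other vectors.

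Superpositions of the profiles $e^{i\omega u}f$ with $\omega>0$ give annihilation operators. Hence the $j$-particle function of $\delta_{e^{i\omega u}f}(y)\Om$ is
\begin{equation}\label{eq:entire}
 2\pi\omega\int f(\nu)\cdot g_{j+1}(\sqrt\omega\,\nu,\,\cdot\,)\,d\nu\qquad(\omega>0).
\end{equation}
By Lemma \ref{lm:energy}, the map $f\mapsto\delta_{e^{i\omega u}f}(y)\Om$ is an entire function of $\omega$ in operator norm. Square integrability for $\omega\,d\omega$ forces \eqref{eq:entire} to vanish at $\omega=0$. Thus, in an argument of species in $I$, we have an everywhere convergent expansion
\[
 g_{j+1}=\sum_{l\ge0}\omega^lg_{j+1}^{(l)},
\]
whose coefficients are distributions in the other variables. Double commutators give the same jointly in two such arguments. Differentiating at $\omega=0$ shows two things:
\begin{itemize}
\item $P^\out\Gamma(F)=0$ in degree zero.
\item The $j$-particle function of $\Gamma(u^{l+1}f)y\Om$ is $c_l\int f\cdot g^{(l)}_{j+1}\,d\nu$, where $c_l=2\pi(l+1)!\,(-i)^{l+1}$.
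\end{itemize}

\begin{lemma}\label{lm:soft}
Assume (R). Let $F=u^{l+1}f\in\N$ with $l\ge0$, and suppose that $P^\out\Gamma$ vanishes in degrees at most $l$. Then there is a function $\gamma_f$ on $\CC^2$, with values in hermitian $N\times N$ matrices, such that
\begin{equation}\label{eq:soft}
 c_l\int f(\nu)\cdot g_{j+1}^{(l)}(\nu,\mu_1,\dots,\mu_j)\,d\nu=\sum_{i=1}^j\gamma_f(\mu_i)\,g_j(\mu_1,\dots,\mu_j)
\end{equation}
for all $y\in\Al$ and all $j$. Here $\gamma_f(\mu_i)$ acts on the $i$-th index.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(F)$. By Proposition \ref{pr:pos}, the soft charges of degree less than $l$ vanish. The generators $Q_\mu$ of $V(t\,n_\mu\partial_uF)$ commute with $P$ and vanish on $\H^\out$. They extend the corresponding soft charges. By Lemma \ref{lm:energy}, $\Al\Om$ lies in the domain of all their powers.

\emph{One particle.} Let $x\in\Al(O_R)$ be regular with $\<\Om,x\Om\>=0$, and put $\xi=P_1x\Om$. Integrating \eqref{eq:cov} over $a$, we find for $\chi\in C_c^\infty(\RR^4)$ that
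\[
 \overline\Gamma\chi(P)x\Om=\chi(P)\Gamma x\Om-i\sum_\mu\frac{\partial\chi}{\partial q_\mu}(P)\,Q_\mu x\Om.
\]
Take $\chi(q)=\theta(q^2/\epsilon)\chi_0(q)$, where $\theta\in C_c^\infty(-1,1)$ and $\theta(0)=1$. Put $E_\epsilon=(1-P^\out)1_{[0,\epsilon]}(P^2)$. The last sum is then bounded by $C\epsilon^{-1}\sum_\mu\|Q_\mu E_\epsilon x\Om\|$. By H\"older's inequality and regularity,
\[
 \|Q_\mu E_\epsilon x\Om\|\le\|E_\epsilon x\Om\|^{1-1/m}\,\|Q_\mu^mx\Om\|^{1/m}=o(\epsilon)
\]
for large $m$. Letting $\epsilon\to0$, we obtain
\[
 \overline\Gamma\chi_0(P)\xi=\chi_0(P)P_1\Gamma x\Om.
\]
Letting $\chi_0\to1$ as well, we see that $\xi$ is a limit of vectors of $\Al\Om$ in the graph norms of both $\Gamma$ and $H$.

Put $\zeta^y=P_1\Gamma y\Om$. Since $\chi_0$ is arbitrary, the symmetry of $\overline\Gamma$ gives
\[
 \<g_1^x(\mu),\zeta^y(\mu)\>=\<\zeta^x(\mu),g_1^y(\mu)\>\quad\text{for almost all }\mu,
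\]
for every $y\in\Al$. By (R) and analyticity, there are regular $x_1,\dots,x_N$ such that the $g_1^{x_i}(\mu)$ form a basis almost everywhere. Define $\gamma=\gamma_f$ by $\gamma g_1^{x_i}=\zeta^{x_i}$. Then $\gamma$ is hermitian and $\zeta^y=\gamma g_1^y$ for all $y$. This is the case $j=1$.

\emph{Several particles.} The operator $\delta_F(y)$ is $H$-bounded, so the Leibniz rule passes to the limit. It gives $y\xi\in D(\overline\Gamma)$ and
\[
 \overline\Gamma y\xi=\delta_F(y)\xi+y\gamma\xi.
\]
The operator $i\delta_F(x)$ is symmetric. By $(*)$, the vector $i\gamma\xi=P_1i\delta_F(x)\Om$ is therefore symplectically orthogonal to $K(V_++Re_0)$, so it lies in $K(V_-+Re_0)$. If $y$ is localized in the far future of $x$, the last equation becomes
\[
 \overline\Gamma\phi^\out(\xi)y\Om=\phi^\out(\xi)\Gamma y\Om-i\phi^\out(i\gamma\xi)y\Om.
\]
Let $\Phi\in D(\Gamma^*)$ be such that $\Phi$ and $\Gamma^*\Phi$ are finite particle vectors in $\H^\out$. Then
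\[
 \<\phi^\out(\xi)\Phi,\Gamma y\Om\>=\<\phi^\out(\xi)\Gamma^*\Phi-i\phi^\out(i\gamma\xi)\Phi,\,y\Om\>.
\]
By \eqref{eq:cov} and the hypothesis, $P^\out\Gamma$ commutes with translations. When $y$ is translated, both sides are thus boundary values of functions analytic in the forward tube. Hence the identity holds for all $y\in\Al$, that is,
\[
 \Gamma^*\phi^\out(\xi)\Phi=\phi^\out(\xi)\Gamma^*\Phi+\bigl(a^*(\gamma\xi)-a(\gamma\xi)\bigr)\Phi.
\]
Starting from $\Gamma^*\Om=0$, induction shows that $\Gamma^*$ acts as the second quantization of $\gamma$ on the outgoing product of any such vectors $\xi_1,\dots,\xi_j$. Pair this product with $\Gamma y\Om$, translate the $\xi_i$ independently, and take Fourier transforms. Since the values of the $\xi_i$ span $\CC^N$ almost everywhere, we obtain \eqref{eq:soft}.
\end{proof}

\subsection{The double soft limit}
\begin{lemma}\label{lm:double}
In the situation of Lemma \ref{lm:soft}, $\gamma_f=0$ for all $f$.
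\end{lemma}
\begin{proof}
Extend $\gamma_f$ complex linearly in $f$, so that $\gamma_f^*=\gamma_{\bar f}$.

\emph{The form of the kernel.} Fix $\alpha\in I$. As a function of its first spinor $\lambda$, the component $g^{(l)}_\alpha$ is homogeneous of bidegree $(A,B)=(l+h_\alpha,l-h_\alpha)$. Suppose that $B\ge0$, and put $e=\max(A+1,0)$ and $r=2e-A\ge1$. In the chart $\lambda=(1,z)$ define
\[
 \sS g=\partial_z^e\,g_\alpha^{(l)},\qquad\bar\sS g=\partial_{\bar z}^e\,g_{\bar\alpha}^{(l)}.
\]
The operator $\partial_z^e$ intertwines the actions of $\mathrm{SL}(2,\CC)$ on bidegrees $(A,B)$ and $(-r,B)$ \cite[Chapter III]{GGV}. It annihilates the $\alpha$-component of $\Pol_l$. Testing $\sS g$ in $z$ therefore amounts to pairing $g^{(l)}$ with some $f\perp\Pol_l$, and \eqref{eq:soft} gives
\[
 \sS g_{j+1}(z,\mu_1,\dots,\mu_j)=\sum_is(z,\mu_i)\,g_j(\mu_1,\dots,\mu_j).
\]
The functions $g_1^y$ are smooth and their values span $\CC^N$ at each point. So the case $j=1$ determines $s$ uniquely as a matrix-valued distribution, and $s$ is Lorentz invariant. The group $\mathrm{SL}(2,\CC)$ and the rescalings of $\lambda$ together act transitively on linearly independent pairs $(\lambda,\mu)$. Hence, for $\mu=\sqrt t\,(1,w)$ with $w\ne z$,
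\[
 s(z,\mu)=\kappa(z,\mu)\,T,\qquad\kappa(z,\mu)=t^{(B-r)/2}\,\frac{(\bar w-\bar z)^B}{(w-z)^r},
\]
with a constant matrix $T$. Under a change of the phase of $\mu$ we see that $T$ shifts the helicity by $-(r+B)/2\neq0$. Thus $T$ is nilpotent. Since $\gamma_f^*=\gamma_{\bar f}$, the kernel of $\bar\sS$ is $\pm\bar\kappa T^*$, with the sign of $\bar c_l/c_l$.

\emph{$T$ is normal.} We compute $\bar\sS\sS g_3$ on the set where the directions $z,z',w$ of the three arguments are distinct. First, $\sS g_3$ is the sum of two terms. The sum is entire in the energy of the second argument, and so is the term in which $T$ acts on the third index. Hence the remaining term is entire as well. Its $l$-th coefficient is $(z'-z)^{-r}(\bar z'-\bar z)^BG(z',\mu)$, with a distribution $G$ independent of $z$. Applying $\partial_{\bar z'}^e$, we get
\[
 \bar\sS\sS g_3=X\pm\kappa(z,\mu)\overline{\kappa(z',\mu)}\,TT^*g_1(\mu),\qquad X=(z'-z)^{-r}\sum_{b=0}^B\bar z^b\,d_b(z',\mu),
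\]
with certain distributions $d_b$. In the opposite order,
\[
 \sS\bar\sS g_3=X'\pm\kappa(z,\mu)\overline{\kappa(z',\mu)}\,T^*Tg_1(\mu),\qquad X'=(\bar z-\bar z')^{-r}\sum_{b=0}^Bz'^{\,b}\,d_b'(z,\mu).
\]
The two expressions are equal, because $g_3$ is jointly entire in the two energies.

Now $\partial_{z'}^{B+1}$ annihilates $X'$ and $\overline{\kappa(z',\mu)}$, so it annihilates $X$. The expression $(z'-z)^{r+B+1}\partial_{z'}^{B+1}X$ is a polynomial in $z$ and $\bar z$, hence it vanishes identically in these two variables. Putting $z=z'$, with $\bar z$ kept independent, leaves a nonzero multiple of $\sum_b\bar z^bd_b$. So $X=0$. The same argument with $\partial_{\bar z}^{B+1}$ gives $X'=0$. We conclude that $TT^*=T^*T$. A normal nilpotent matrix is zero, so $T=0$.

\emph{Coinciding directions.} For each $\alpha$, at least one of $A,B$ is nonnegative. We apply the above to $\alpha$ if $B\ge0$, and to $\bar\alpha$ if $A\ge0$. Off the set $z=w$, the $\alpha$-component of $g_2^{(l)}$ is then annihilated by $\partial_z^{A+1}$ and $\partial_{\bar z}^{B+1}$ if $A,B\ge0$, and it vanishes otherwise.

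Define $L:\hh^I\to\H_1$ by $Lf=\int f\cdot g_2^{(l)}\,d\nu$. For $j=1$, the operator \eqref{eq:entire} is Hilbert-Schmidt for almost all $\omega>0$ and is norm analytic in $\omega$. Therefore $L$ is compact. If the directions of $\eta\in\H_1$ lie in a closed cap, we have just seen that $L^*\eta$ agrees outside the cap with an element $L_0\eta$ of $\Pol_l$.

On vectors with directions in a fixed cap, $L_0$ is bounded and of finite rank, so $L^*-L_0$ is compact. This operator does not enlarge the set of directions, hence it intertwines the multiplications by characteristic functions on $S^2$. Its norm is then the maximum of its norms on the cells of any partition, and by compactness this tends to zero with the mesh. So $L^*$ has range in $\Pol_l$. For $f\perp\Pol_l$ we get $\gamma_fg_1^y=c_lLf=0$ for all $y$, whence $\gamma_f=0$.
\end{proof}

\begin{corollary}\label{cr:trivial}
Under (T) and (R), $\beta_F(y)=y$ for all $F\in\N$ and $y\in\Al$.
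\end{corollary}
\begin{proof}
We know that $P^\out\Gamma$ vanishes in degree zero. By Lemmas \ref{lm:soft} and \ref{lm:double} and induction, it vanishes in all degrees. Proposition \ref{pr:pos} gives $V(F)=1$ for all $F$, and $V(F)y=\beta_F(y)V(F)$.
\end{proof}

\section{The free subnet}\label{free}
We assume (T) and (R), and define
\[
 \A_0(O)=\{e^{i\phi(\xi)}:\xi\in K^I(O)\}''.
\]

\begin{lemma}\label{lm:local}
Let $\xi\in K^I(\hat O)$ for some double cone $\hat O$. If $\xi$ is symplectically orthogonal to $K(O_R)$, then $e^{i\phi(\xi)}$ commutes with $\Al(O_R)$.
\end{lemma}
\begin{proof}
Fix $y\in\Al(O_R)$. After smearing $\xi$ over small time translations and decreasing $R$ slightly, we may assume that $\xi$ has a test profile $F$. Let $\varphi$ in \eqref{eq:local} concentrate on the time axis. This shows that $K(O_R)$ contains the profiles $Y\partial_u^lk$ with $Y\in\Pol_l$ real and $k\in C_c^\infty((-R,R),\RR)$. Hence $\int F\cdot Y\,d\nu$ is a polynomial of degree at most $l$ on $(-R,R)$.

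Let $\Pi_m$ be the orthogonal projection onto $\Pol_m$. On $(-R,R)$ the profile $\Pi_mF$ is then a polynomial, and its coefficient of $u^k$ is orthogonal to $\Pol_{k-1}$. So it agrees there with an element of $\N$. By Corollary \ref{cr:trivial}, $e^{i\phi(\Pi_mF)}$ commutes with $y$. Now let $m\to\infty$.
\end{proof}

By covariance and wedge duality, it follows that $\A_0(O)\subset\A^{\mathrm d}(O)$. In particular $\Om$ is separating for $\A_0(O)$. So this algebra is isomorphic to its restriction to the Fock space $\H_0$ over $\H_1^I$, and we use the same symbol for both.

\subsubsection*{Decoupling}
On $\H_0$, the free net has the split property \cite{BJ,LMPR}, it coincides with its dual net \cite{Hislop}, and its wedge algebras are factors. The passage to a tensor product at the end of the next proof follows \cite{CC,Tanimoto}.

\begin{theorem}\label{th:main}
Let $(\A,U,\Om)$ be a net with the Bisognano-Wichmann property and finitely many massless species of finite helicity, which satisfies (R). Let $I$ be a set of species, closed under passing to antiparticles, with trivial two-particle scattering (T). Then $\H=\H_0\otimes\K$, the representation $U$ and the vacuum factorize accordingly, and there is a net $\C$ on $\K$ such that
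\[
 \A^{\mathrm d}(O)=\A_0(O)\otimes\C(O),
\]
where $\A_0$ is the free net of the species in $I$.
\end{theorem}
\begin{proof}
Let $\M$ be the von Neumann algebra on $\H$ generated by all $\A_0(O)$. We first show that it is a factor. Choose a type I factor $\R$ with $\A_0(O_R)\subset\R\subset\A_0(O_{2R})$. Each $\A_0(\hat O)$ with $\hat O\supset O_{2R}$ is generated by $\R$ and $\R'\cap\A_0(\hat O)$. Hence the center of $\M$ lies in the algebra generated by these relative commutants.

By Araki's lattice theorem \cite{Araki}, $\A_0(O_R)'\cap\A_0(\hat O)$ is generated by the Weyl operators of the vectors $\xi$ in Lemma \ref{lm:local}. So the center of $\M$ commutes with $\Al(O_R)$ for every $R$. As $\A$ is irreducible, the center is trivial.

The factor $\M$ acts irreducibly on $\H_0$. Therefore $\H=\H_0\otimes\K$ with $\M=B(\H_0)\otimes1$, and $U$ and $\Om$ factorize. For a wedge $W$ we have
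\[
 \A_0(W)\otimes1\subset\A(W)\subset(\A_0(W')\otimes1)'=\A_0(W)\otimes B(\K).
\]
By the theorem of Ge and Kadison \cite{GK}, $\A(W)=\A_0(W)\otimes\C(W)$ for some von Neumann algebra $\C(W)$. Intersecting over $W\supset O$ gives the claim, with $\C(O)=\bigcap_{W\supset O}\C(W)$.
\end{proof}

When $I$ contains all species, the conclusion implies in turn that $\A^{\mathrm d}$ satisfies (T) and (R), because $\A_0(O)\Om\subset\H^\out$. For dual nets the two conditions thus characterize the decoupling of the massless particles.

\begin{corollary}\label{cr:ac}
Let $\A$ be an asymptotically complete net with the Bisognano-Wichmann property and finitely many massless species of finite helicity. If its S-matrix is the identity on two-particle states, then $\A^{\mathrm d}$ is the free net. In particular $\A^{\mathrm d}$ is conformal.
\end{corollary}
\begin{proof}
Condition (R) is automatic, and $\H_0=\H^\out=\H$. The free net is conformal by \cite{Hislop}.
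\end{proof}

If all particles are scalar, or all have helicities $\pm h$ for one $h$, the Bisognano-Wichmann property in Corollary \ref{cr:ac} is automatic \cite{DM}.

\section{Interacting particles}\label{interacting}
We now drop (T). Let $\A_1$ and $\A_2$ be asymptotically complete nets as in Section \ref{prelim}, with the same S-matrix. We realize them on one Fock space, so that $U$, $\Om$, the spaces $K(O)$ and the fields $\phi^\inn$, $\phi^\out$ are common to both.

We use two further known results.
\begin{itemize}
\item Let $x=x^*$ be the fifth time derivative of a local operator smeared with a test function, and let $\chi\in C^\infty(S^2,\RR)$. Then suitable time averages of $-2t\int\chi(\mathbf n)\,\partial_0x(t,t\mathbf n)\,d\mathbf n$ converge on $\D$. The limit is $\phi^\out(\chi P_1x\Om)$ as $t\to\infty$, and $\phi^\inn(\chi P_1x\Om)$ as $t\to-\infty$ \cite{AD}.
\item Let $C$ be a difference of boundary values of functions analytic in the forward and in the backward tube. If $C$ vanishes near a smooth timelike curve, it vanishes in the double cone spanned by its endpoints. This is the theorem of Borchers and Vladimirov \cite{Borchers,Vladimirov}.
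\end{itemize}

\begin{theorem}\label{th:general}
We have $\A_1^{\mathrm d}=\A_2^{\mathrm d}$ if and only if $[z,y]\Om$ is orthogonal to $\CC\Om\oplus\H_1$ whenever $y\in\A_1(O)$, $z\in\A_2(\tilde O)$ and the double cones $O$, $\tilde O$ are spacelike separated.
\end{theorem}
\begin{proof}
Necessity is clear. Let $\mathcal L$ be the space of vectors orthogonal to $[z,y]\Om$ for all wedges $W$ and all $y\in\A_1(W)$, $z\in\A_2(W')$. By hypothesis it contains $\Om$ and $\H_1$. Assume that it contains the outgoing $m$-particle space, where $m\ge1$.

Fix $W=\{a:k\cdot a<0<\bar k\cdot a\}$ with future null vectors $k,\bar k$. Take $y\in\Al_1(W)$ and $z\in\Al_2(W')$, both localized in $O_R$, and put $X_d=[U(d)zU(d)^*,y]$ for $d\in W'$. Let $\Sigma$ be a closed cap which avoids the directions of $k$ and $\bar k$. Let $\Psi$ be an outgoing $m$-particle vector of bounded energy. We claim that, for $\eta$ with directions in the interior of $\Sigma$,
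\begin{equation}\label{eq:band}
 \<a^*(\eta)\Psi,X_d\Om\>=0\qquad\text{if }|n\cdot d|>5R\text{ on }\Sigma,
\end{equation}
where $a^*$ is the outgoing creation operator.

By exchanging the nets and translating, we may assume that $n\cdot d>5R$. For $n\in\Sigma$ and $c=2,3$, the wedge $\{a:n\cdot a<cR,\ \bar k\cdot a>0\}$ contains the localization of $y$, and its complement contains that of the translate of $z$. If $x\in\Al_1(V_-+3Re_0)$, then $x(t,t\mathbf n)$ is localized in the wedge with $c=3$ for large $t$, uniformly in $n\in\Sigma$. Since $\Psi\in\mathcal L$,
\[
 \<\Psi,[U(d)zU(d)^*,[x(t,t\mathbf n),y]]\Om\>=0.
\]
We average over $\mathbf n\in\Sigma$ and let $t\to\infty$. The limiting field commutes with the translate of $z$. Time derivatives are dense in $K(V_-)$, so Lemma \ref{lm:one}(2) gives
\[
 \<\Psi,[\phi^\out(F),X_d]\Om\>=0
\]
for all test profiles $F$ supported in $u<3R$ with directions in the interior of $\Sigma$. Similarly, we let $x\in\Al_2(V_++2Re_0)$ act on $z$, use $c=2$, and send $t\to-\infty$. This gives the same identity for $\phi^\inn(F)$ when $F$ is supported in $u>2R$.

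For a fixed angular function, these two matrix elements are thus distributions in $u$ supported in $[3R,\infty)$ and $(-\infty,2R]$. Their difference is $\<\Psi,(\phi^\out-\phi^\inn)(F)X_d\Om\>$. As $\Psi$ has bounded energy, its Fourier transform is supported in a half-line. The difference vanishes on $(2R,3R)$, hence everywhere. The supports being disjoint, both distributions are zero. The annihilation part of the first one is \eqref{eq:band}.

Now let $\Psi'$ be an outgoing product of $\eta_1,\dots,\eta_{m+1}$ with compact momentum supports. Let $\eta_1$ and $\eta_2$ have directions inside caps $\Sigma_1$ and $\Sigma_2$ as above, on which the ranges of $n\cdot\bar k/n\cdot k$ are disjoint. Such products are total in the $(m+1)$-particle space. Consider the timelike hyperbola $d(s)=\rho(e^{-s}\bar k-e^sk)$ in $W'$. For large $\rho$, each of its points satisfies the condition in \eqref{eq:band} for $\Sigma_1$ or for $\Sigma_2$. So $C(d)=\<\Psi',X_d\Om\>$ vanishes near the hyperbola.

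By the spectrum condition, the theorem of Borchers and Vladimirov applies to $C$. The double cones with apices on the hyperbola exhaust $W'$, so $C(0)=0$ by continuity. Hence $\mathcal L$ contains the $(m+1)$-particle space, and by induction $\mathcal L=\H$.

We have shown that $[z,y]\Om=0$. This commutator commutes with all sufficiently early outgoing Weyl operators, for which $\Om$ is cyclic. Thus $[z,y]=0$, and wedge duality gives $\A_1(W)=\A_2(W)$.
\end{proof}

\section{Open problems}\label{open}
We do not know whether (R) can be dropped from Theorem \ref{th:main}. It is used only in Lemma \ref{lm:soft}, to separate the particles from a continuum which reaches down to mass zero and does not consist of scattering states. Massless fermions and infinitely many species are not covered either.

For a nontrivial S-matrix, Theorem \ref{th:general} leaves open whether the one-particle condition always holds. Heuristically, it says that the two nets have the same three-particle couplings. These show up in the S-matrix only at complex momenta. Lemma \ref{lm:double} excludes them for particles which do not scatter. Recovering them in general would complete the solution of the massless inverse scattering problem for such nets.

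\end{document}
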